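\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\begin{document}

\noindent{\Large\bfseries Thickness and Antithickness by Counting Colourings}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{Abstract.}
This paper gives an elementary proof of the theorem of Dujmovi\'c and Wood that thickness, antithickness and arboricity are tied, with the same constants. The difficult ingredient of that theorem is the Cairns--Nikolayevsky bound of $\frac32(n-1)$ on the number of edges in an $n$-vertex thrackle. Earlier proofs of this bound pass from the thrackle to a crossing-free embedding and then apply Euler's formula. We obtain it by counting black-and-white colourings of the given drawing.

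\section{Introduction}

This paper concerns two opposite kinds of graph drawing: those in which no edges cross, and those in which all edges meet. Dujmovi\'c and Wood~\cite{DW18} showed that a graph splits into few pieces of the first kind if and only if it splits into few pieces of the second kind. Our aim is to prove their theorem from first principles. We begin with the definitions.

Graphs are finite and simple, and have at least one vertex. In a \emph{drawing}, the vertices are distinct points of the plane, and each edge is a simple arc that joins its end-vertices and contains no other vertex. Two edges are \emph{independent} if they share no end-vertex. A drawing is a \emph{thrackle} if any two independent edges have exactly one common point, at which they cross properly, and any two other edges meet only at their shared end-vertex. A graph with such a drawing is \emph{thrackleable}, and so are all its subgraphs. As usual, we assume that edges are polygonal and that no three cross at one point.\footnote{Putting a dummy vertex at each crossing gives a plane graph, which has a polygonal drawing with the same cyclic order at each vertex. A small perturbation then separates multiple crossings.}

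\subsection{Main Result}

The \emph{thickness}, \emph{antithickness} and \emph{arboricity} of a graph $G$ are the least numbers of planar graphs, thrackleable graphs and forests, respectively, into which $E(G)$ can be partitioned. Two graph parameters are \emph{tied} if each is at most some function of the other. The following is the main theorem of~\cite{DW18} (Theorem~16 in the arXiv version).

\begin{thm}[Dujmovi\'c and Wood]\label{thm:Tied}
If a graph has thickness $t$, antithickness $k$ and arboricity $\ell$, then
\[
k\leq\ell\qquad\text{and}\qquad \frac{k}{3}\leq t\leq\ell\leq\left\lceil\frac{3k}{2}\right\rceil .
\]
Hence any two of these three parameters are tied.
\end{thm}

Our proof assumes nothing about thrackles. It uses the Jordan curve theorem, the bound $3n-6$ on the number of edges in a planar graph with $n\geq3$ vertices, and the following classical result, which is proved in the appendix for completeness.

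\begin{thm}[Nash-Williams~\cite{NW64}]\label{thm:NW}
Let $p$ be a positive integer. If $|E(H)|\leq p(|V(H)|-1)$ for every subgraph $H$ of a graph $G$, then $G$ has arboricity at most $p$.
\end{thm}

\subsection{Earlier Proofs}

Dujmovi\'c and Wood derive Theorem~\ref{thm:Tied} in a few lines by quoting two results on thrackles. The first, due to Woodall~\cite{Woodall71}, says that forests are thrackleable. The second, due to Cairns and Nikolayevsky~\cite{CN00}, says that an $n$-vertex thrackle has at most $\frac32(n-1)$ edges. The difficulty lies in the second result, and this is the part that we simplify.

All previous proofs of this bound that we know rest on an embedding theorem. The shortest runs as follows; see Fulek and Pach~\cite[Theorem~2]{FP19}.
\begin{enumerate}
\item Embed the graph in the projective plane so that a cycle is one-sided exactly when it is odd. This is possible by theorems of Lov\'asz, Pach and Szegedy~\cite{LPS97} for bipartite graphs, and of Cairns and Nikolayevsky~\cite{CN09} for other graphs. Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{PSS09} gave another proof, by extending the weak Hanani--Tutte theorem to nonorientable surfaces.
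\item Apply Euler's formula on the surface to show that there are many faces.
\item Use the absence of $4$-cycles to show that each face has length at least $6$.
\end{enumerate}
The recent computer-assisted improvements of the constant, to $\frac43$ by Simon~\cite{Simon26} and to $\frac54$ by Filkovi\'c~\cite{Filkovic26}, also start from an embedding. We do not recover these improvements.

We replace steps 1 and 2 by a count of colourings, which rests on the single congruence~\eqref{eqn:Parity} below. No edge is redrawn, no surface other than the plane appears, and it does not matter whether the graph is bipartite or connected. Step~3 survives in combinatorial form, with the left-right walks of the drawing (see Shank~\cite{Shank75}) in place of faces. The idea of $2$-colouring the regions formed by a thrackled cycle is taken from Lov\'asz, Pach and Szegedy~\cite{LPS97}, who used it to study how two cycles meet. What is new here, to our knowledge, is that the edge bound follows directly from the \emph{number} of such colourings.

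Section~\ref{sec:Basic} proves three well-known facts about drawings. Section~\ref{sec:Count} contains the counting argument, and Section~\ref{sec:Tied} deduces Theorem~\ref{thm:Tied} essentially as in~\cite{DW18}.

\section{Corners, Forests and Cycles}\label{sec:Basic}

Consider a thrackle. The edges at a vertex $v$ cut a small disc around $v$ into open sectors, called the \emph{corners} at $v$. For an edge $vw$, let $L(v,w)$ and $R(v,w)$ be the corners at $v$ immediately to the left and right as one leaves $v$ along $vw$.

An arc that closely follows the left side of $vw$ from $v$ to $w$ starts in $L(v,w)$ and ends in $R(w,v)$, as illustrated in Figure~\ref{fig:Corners}. Call this arc $S(v,w)$. Since the drawing is a thrackle,
\begin{equation}\label{eqn:Side}
\text{$S(v,w)$ crosses each edge independent of $vw$ once, and meets no other edge.}
\end{equation}

\begin{figure}[htb]
\centering
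\begin{tikzpicture}
\draw[thick] (0,0)--(10,0);
\draw (0,0)--(0.4,1.3) (0,0)--(0.4,-1.3) (0,0)--(-1,0.7);
\draw (10,0)--(9.6,1.3) (10,0)--(9.6,-1.3) (10,0)--(11,0.7);
\draw (3.3,-1.2)--(3.6,1.2) (6.7,-1.2)--(6.4,1.2);
\fill (0,0) circle (2.5pt) node[below left] {$v$};
\fill (10,0) circle (2.5pt) node[below right] {$w$};
\draw[dashed,->] (0.4,0.2)--(9.6,0.2);
\node at (5,0.55) {$S(v,w)$};
\node at (1.15,0.65) {$L(v,w)$};
\node at (1.15,-0.55) {$R(v,w)$};
\node at (8.85,0.65) {$R(w,v)$};
\node at (8.85,-0.55) {$L(w,v)$};
\end{tikzpicture}
\caption{The four corners beside an edge $vw$, and the arc $S(v,w)$.}
\label{fig:Corners}
\end{figure}

\begin{lem}[\cite{Woodall71}]\label{lem:Forest}
Every forest is thrackleable.
\end{lem}

\begin{proof}
Every forest is contained in a tree that is grown from one edge by adding leaves. So it suffices to attach a new leaf $x$ to an end $v$ of an edge $vw$ in a thrackle. Starting at $v$, draw $vx$ along $S(v,w)$ into $R(w,v)$. Continue around $w$, away from $vw$, and stop in $L(w,v)$. The new edge crosses each edge independent of $vw$ once by~\eqref{eqn:Side}, and crosses each edge at $w$ other than $vw$ once. It meets the edges at $v$ only at $v$. Thus the drawing is still a thrackle.
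\end{proof}

\begin{lem}[see \cite{LPS97}]\label{lem:Four}
No thrackle contains a $4$-cycle.
\end{lem}

\begin{proof}
Suppose that $abcd$ is a thrackled $4$-cycle, and let $x$ be the crossing of $ad$ and $bc$. The edge $ab$ and the arcs $xa$ and $xb$ form a simple closed curve $J$. The edge $cd$ crosses $J$ exactly once, so $J$ separates $c$ from $d$. On the other hand, the four arcs at $x$ have cyclic order $xa,xb,xd,xc$. Hence $xc$ and $xd$ leave $x$ on the same side of $J$. Neither meets $J$ again, which is a contradiction.
\end{proof}

Let $Z$ be a set of edges in a thrackle, and let $\deg_Z(v)$ be the number of edges of $Z$ at a vertex $v$. A \emph{chessboard colouring} for $Z$ colours the regions into which $Z$ cuts the plane black and white, so that the colour changes whenever an edge of $Z$ is crossed.

\begin{lem}\label{lem:Chess}
If $\deg_Z(v)$ is even for every vertex $v$, then $Z$ has a chessboard colouring.
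\end{lem}

\begin{proof}
Put a dummy vertex at each crossing of two edges of $Z$. The resulting plane graph has even degrees, so its edges can be partitioned into cycles. Colour a region black if it lies inside an odd number of these cycles, and white otherwise.
\end{proof}

\section{The Number of Edges in a Thrackle}\label{sec:Count}

We now show that a thrackle with many edges has many chessboard colourings, whereas each colouring is determined by the colours of few corners.

\begin{thm}[Cairns and Nikolayevsky~\cite{CN00}]\label{thm:Edges}
If a thrackle $G$ has $n$ vertices and $m$ edges, then $m\leq\frac32(n-1)$.
\end{thm}

\begin{proof}
The case $n=1$ is trivial, and otherwise a vertex of degree at most $1$ can be deleted by induction. So assume that $G$ has minimum degree at least $2$. There are $2m$ corners. Let $A$ be the graph on the corners that has, for each edge $vw$ of $G$, a \emph{left link} joining $L(v,w)$ to $L(w,v)$ and a \emph{right link} joining $R(v,w)$ to $R(w,v)$.

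Each corner at a vertex $v$ is in one left link and one right link. These lead to corners at distinct neighbours of $v$, since $\deg(v)\geq2$. Thus every component of $A$ is an even cycle. If such a cycle consisted of four corners, at vertices $a,b,c,d$ in this order, then $a\neq c$ and $b\neq d$, and $abcd$ would be a $4$-cycle in $G$. By Lemma~\ref{lem:Four}, every component therefore has at least six corners. Hence $A$ has at most $m/3$ components.

Say $Z\subseteq E(G)$ is \emph{even} if $|Z|$ is even and $\deg_Z(v)$ is even for every vertex $v$. These are $n+1$ homogeneous linear equations in $m$ unknowns over $\mathbb{F}_2$. One is redundant, since degrees have an even sum. So there are at least $2^{m-n}$ even sets. Each has two chessboard colourings, by Lemma~\ref{lem:Chess} and by swapping black and white. Such a colouring gives a colour to each corner. These colours determine $Z$, because $vw\in Z$ if and only if $L(v,w)$ and $R(v,w)$ differ in colour. We thus obtain at least $2^{m-n+1}$ distinct colourings of the corners.

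We claim that each of these colourings is constant on every component of $A$. Let $vw$ be an edge of $G$. Walk from $L(v,w)$ along $S(v,w)$, and then step across $vw$ into $L(w,v)$. By~\eqref{eqn:Side}, this route crosses each edge of $G$ once, except that it avoids the edges with exactly one end in $\{v,w\}$. The number of times it crosses an even set $Z$ is therefore congruent to
\begin{equation}\label{eqn:Parity}
|Z|-\deg_Z(v)-\deg_Z(w)\;\equiv\;0\pmod 2 .
\end{equation}
So the two ends of a left link have the same colour. By symmetry the same holds for a right link, which proves the claim.

Hence $2^{m-n+1}\leq 2^{m/3}$, that is, $m\leq\frac32(n-1)$.
\end{proof}

\section{Thickness, Antithickness and Arboricity}\label{sec:Tied}

\begin{proof}[Proof of Theorem~\ref{thm:Tied}]
We may assume that the graph has an edge. Forests are planar, and are thrackleable by Lemma~\ref{lem:Forest}. Thus $t\leq\ell$ and $k\leq\ell$.

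Consider a subgraph with $n$ vertices and $m$ edges. It is the union of $t$ planar graphs on $n$ vertices, so $m\leq3t(n-1)$. It is also the union of $k$ thrackleable graphs on $n$ vertices, so $m\leq\frac{3k}{2}(n-1)$ by Theorem~\ref{thm:Edges}. Theorem~\ref{thm:NW} now gives $\ell\leq3t$ and $\ell\leq\lceil\frac{3k}{2}\rceil$. Finally, $k\leq\ell\leq3t$ gives $\frac k3\leq t$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0.2ex}

\bibitem{CN00}
G.~Cairns and Y.~Nikolayevsky.
Bounds for generalized thrackles.
\emph{Discrete Comput. Geom.} 23:191--206, 2000.

\bibitem{CN09}
G.~Cairns and Y.~Nikolayevsky.
Generalized thrackle drawings of non-bipartite graphs.
\emph{Discrete Comput. Geom.} 41:119--134, 2009.

\bibitem{DW18}
V.~Dujmovi\'c and D.~R.~Wood.
Thickness and antithickness of graphs.
\emph{J. Comput. Geom.} 9(1):356--386, 2018. arXiv:1708.04773.

\bibitem{Filkovic26}
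I.~Filkovi\'c.
Conway's thrackle conjecture: an upper bound of $5n/4$.
arXiv:2612.01414, 2026.

\bibitem{FP19}
R.~Fulek and J.~Pach.
Thrackles: an improved upper bound.
\emph{Discrete Appl. Math.} 259:226--231, 2019. arXiv:1708.08037.

\bibitem{LPS97}
L.~Lov\'asz, J.~Pach and M.~Szegedy.
On Conway's thrackle conjecture.
\emph{Discrete Comput. Geom.} 18:369--376, 1997.

\bibitem{NW64}
C.~St.~J.~A.~Nash-Williams.
Decomposition of finite graphs into forests.
\emph{J. London Math. Soc.} 39:12, 1964.

\bibitem{PSS09}
M.~J.~Pelsmajer, M.~Schaefer and D.~\v{S}tefankovi\v{c}.
Removing even crossings on surfaces.
\emph{European J. Combin.} 30:1704--1717, 2009.

\bibitem{Rado67}
R.~Rado.
Note on the transfinite case of Hall's theorem on representatives.
\emph{J. London Math. Soc.} 42:321--324, 1967.

\bibitem{Shank75}
H.~Shank.
The theory of left-right paths.
In \emph{Combinatorial Mathematics III}, Lecture Notes in Math. 452, pp.~42--54. Springer, 1975.

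\bibitem{Simon26}
D.~G.~Simon.
Conway's thrackle conjecture: a new upper bound of $4n/3$.
arXiv:2610.31589, 2026.

\bibitem{Woodall71}
D.~R.~Woodall.
Thrackles and deadlock.
In \emph{Combinatorial Mathematics and its Applications}, pp.~335--348. Academic Press, 1971.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:NW}}

This is a standard submodularity argument, modelled on Rado's proof of Hall's theorem~\cite{Rado67}.

\begin{proof}
For $F\subseteq E(G)$, let $r(F)$ be the maximum number of edges in a forest contained in $F$. This is the rank over $\mathbb{F}_2$ of the incidence vectors of the edges in $F$, so $r$ is submodular: $r(F\cap F')+r(F\cup F')\leq r(F)+r(F')$. Choose $E_1,\dots,E_p\subseteq E(G)$ with $\sum_i|E_i|$ minimum, subject to
\[
g(F):=\sum_{i=1}^p r(F\cap E_i)-|F|\;\geq\;0\qquad\text{for all }F\subseteq E(G).
\]
The choice $E_1=\dots=E_p=E(G)$ satisfies this condition, by the hypothesis applied to each component of $F$. Since $g$ is submodular and non-negative, the sets on which it vanishes are closed under intersection. Since $g(\{e\})\geq0$, each edge $e$ lies in some $E_i$.

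Suppose that an edge $e$ lies in two of the sets, say $E_1$ and $E_2$. For $i\in\{1,2\}$, removing $e$ from $E_i$ violates the condition for some set $F_i$. Thus $g(F_i)=0$, and $e$ is a bridge of $F_i\cap E_i$. Let $F:=F_1\cap F_2$. Then $g(F)=0$, and $e$ is a bridge of both $F\cap E_1$ and $F\cap E_2$. Hence $g(F\setminus\{e\})\leq g(F)-2+1<0$, which is a contradiction.

So $E_1,\dots,E_p$ partition $E(G)$. Now $r(E_i)-|E_i|=g(E_i)\geq0$, and so each $E_i$ is a forest.
\end{proof}

\end{document}
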